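\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\UCont}{\mathsf{UCont}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\cont}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reducibilities on ultrametric Polish spaces]{Short proofs for metric reducibilities on ultrametric Polish spaces}
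\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Motto Ros and Schlicht on the hierarchies induced by uniformly continuous, Lipschitz, and nonexpansive maps on ultrametric Polish spaces. In particular, their theorem on coanalytic sets under \( \VL \) is obtained without any transfinite construction.
\end{abstract}

\maketitle

\section{Introduction}

Our base theory is \( \ZF+\DC(\RR) \), and all spaces are nonempty. A \emph{reducibility} on a space \( X \) is a set \( \F \) of maps \( X\to X \) which contains the identity and is closed under composition. A map \( f \) \emph{reduces} \( A \) to \( B \) if \( A=f^{-1}(B) \), and we write \( A\leq_\F B \) if some \( f\in\F \) does so. The quotient of this preorder is the \emph{\( \F \)-hierarchy}. We put \( \neg A=X\setminus A \).

\begin{definition}
The \( \F \)-hierarchy on a class of subsets of \( X \) is \emph{very good} if it has no infinite descending chain and any \( A,B \) in the class satisfy \( A\leq_\F B \) or \( \neg B\leq_\F A \). It is \emph{very bad} if it has an infinite descending chain and an infinite antichain.
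\end{definition}

For example, a hierarchy is very bad if it embeds \( (\pow(\omega),\subseteq) \) or \( (\pow(\omega),\subseteq^*) \), where \( a\subseteq^*b \) means that \( a\setminus b \) is finite.

An \emph{ultrametric Polish space} is a complete separable metric space \( (X,d) \) in which \( d(x,z)\leq\max\{d(x,y),d(y,z)\} \) for all \( x,y,z \). We denote by \( \L(d) \), \( \Lip(d) \), \( \UCont(d) \), and \( \Bor(X) \) the sets of nonexpansive, Lipschitz, uniformly continuous, and Borel maps \( X\to X \). By work of Wadge and Martin, the nonexpansive hierarchy on the Borel subsets of the Baire space is very good. Motto Ros showed that this persists for Lipschitz and uniformly continuous maps~\cite{MR10}, and that the nonexpansive and Lipschitz hierarchies can become very bad when the metric is changed~\cite{MR14}. Motto Ros and Schlicht~\cite{MS} then treated arbitrary ultrametric Polish spaces, using the following notions.

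\begin{definition}
Let \( R(d) \) be the set of nonzero distances in \( X \), and for \( \varepsilon>0 \) let
\[
N_\varepsilon=\{x\in X\mid 0<d(x,y)<\varepsilon\text{ for some }y\in X\}.
\]
The diameter of \( X \) is \emph{nontrivially unbounded} if every \( N_\varepsilon \) is unbounded. A strictly increasing sequence \( (r_n) \) in \( R(d) \) is \emph{honest} if there are points \( x_n,y_n \) such that \( d(x_n,x_m)=r_m \) for \( n<m \) and \( r_0>d(x_0,y_0)>d(x_1,y_1)>\dotsb \).
\end{definition}

Their main results, items (A)--(E) of~\cite[Section 1]{MS}, are as follows.

\begin{theorem}[Motto Ros--Schlicht]\label{th:main}
Let \( (X,d) \) be an ultrametric Polish space.
\begin{enumerate}[\upshape(A)]
\item The \( \UCont(d) \)-hierarchy on the Borel sets is very good.
\item If the diameter of \( X \) is nontrivially unbounded, then a single map embeds \( (\pow(\omega),\subseteq^*) \) into both the \( \L(d) \)- and the \( \Lip(d) \)-hierarchy on the clopen sets. Otherwise the \( \Lip(d) \)-hierarchy on the Borel sets is very good.
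\item If \( R(d) \) contains an honest increasing sequence, then \( (\pow(\omega),\subseteq^*) \) embeds into the \( \L(d) \)-hierarchy on the clopen sets. If \( R(d) \) is finite or a decreasing sequence converging to \( 0 \), then the \( \L(d) \)-hierarchy on the Borel sets is very good.
\item If \( X \) is compact, then the \( \L(d) \)- and the \( \Lip(d) \)-hierarchy on the Borel sets are very good.
\item Assume \( \AC \), and let \( X \) be uncountable. Then a single map embeds \( (\pow(\omega),\subseteq) \) into the \( \F \)-hierarchy for all reducibilities \( \L(d)\subseteq\F\subseteq\Bor(X) \). If \( \VL \), its values can be taken coanalytic (or, by complementation, analytic).
\end{enumerate}
\end{theorem}

If \( X \) is perfect, then \( N_\varepsilon=X \), so the dichotomy in (B) is between unbounded and bounded diameter.

We prove all of Theorem~\ref{th:main} without using any result of~\cite{MS}. The proof has three parts.

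\begin{enumerate}[(1)]
\item All the positive statements follow from one transfer of the Wadge--Martin theorem (Proposition~\ref{prop:scale}). The results of~\cite{MR10} are not needed. The second half of (B), which in~\cite{MS} requires an extension lemma and separate arguments for comparability and well-foundedness, follows by composing with one map of bounded range.
\item The negative halves of (B) and (C) follow from Proposition~\ref{prop:ladder}. The clopen sets are those of~\cite{MS}, which are modelled on~\cite[Section 5]{MR14}, but the verification is different. The reduction is given by one formula with values in a fixed countable set, and non-reducibility takes two inequalities.
\item The largest change is in (E). In~\cite{MS} it is proved by two recursions, each building infinitely many pairs of disjoint sets. The recursion for \( \VL \) must be definable over admissible sets, and relies on a coding of Borel functions and on the Spector--Gandy theorem. We use instead the pieces of a single set on which Borel reductions fix almost every point. Under \( \VL \) no construction is needed: the set of complete extensions of \( \ZF^-+\VL \) with a well-founded term model has this property, and it is coanalytic by its definition.
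\end{enumerate}

The last argument also answers~\cite[Question 6.13(1)]{MS}; see Corollary~\ref{cor:fin}. We do not revisit the results of~\cite{MS} outside (A)--(E) on the special metrics \( d_\phi \), almost nonexpansive reducibility, and contractions.

We close with the sources of the ideas in (3). Rigid sets obtained by diagonalization go back to Sierpi\'nski~\cite{Si}. Our set of theories is a variant of the classical thin coanalytic sets of Guaspari, Kechris, and Sacks (see~\cite{Ke75}), and the argument for its uncountability is a known one about pointwise definable models (compare~\cite{HLR}). Ordinal ranks were used to tell apart analytic or coanalytic sets in \( L \) by Hrbacek and Simpson~\cite{HS} and by Cenzer and Mauldin~\cite{CM}. The general technique for making a recursion coanalytic, developed in~\cite{Mi,Vi}, is not used here.

\section{Preliminaries on ultrametric Polish spaces}

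Until Section~\ref{sec:choice}, \( (X,d) \) is an ultrametric Polish space. We write \( B(x,r) \) for the open ball. The balls of radius \( r \) are clopen and partition \( X \), and the \emph{isosceles rule} holds: if \( d(x,z)\neq d(y,z) \), then \( d(x,y) \) is the larger of the two.

The Baire space \( \pre{\omega}{\omega} \) carries the ultrametric \( \bar d(u,v)=2^{-n} \), where \( n \) is least with \( u(n)\neq v(n) \). The only result of Wadge theory that we need is the following.

\begin{theorem}[Wadge, Martin; see~\cite{Wa,VW,An}]\label{th:wadge}
The \( \L(\bar d) \)-hierarchy on the Borel subsets of \( \pre{\omega}{\omega} \) is very good.
\end{theorem}

Two incomparable degrees in this hierarchy are dual to each other, so there is no antichain of size three. By Ramsey's theorem, every sequence \( (A_i) \) of Borel subsets of \( \pre{\omega}{\omega} \) therefore has \( A_i\leq_{\L(\bar d)}A_j \) for some \( i<j \).

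\begin{definition}
A \emph{scale} is a strictly decreasing sequence \( \rho=(\rho_n) \) of reals converging to \( 0 \). We let \( \F_\rho \) be the reducibility consisting of all \( f\colon X\to X \) such that, for all \( x,y,n \),
\[
d(x,y)<\rho_n\ \Longrightarrow\ d(f(x),f(y))<\rho_n.
\]
\end{definition}

The next proof combines the standard coding of points by balls with the standard transfer along a retraction.

\begin{proposition}\label{prop:scale}
Let \( \rho \) be a scale, and let \( \F \) be a reducibility such that \( A\leq_{\F_\rho}B \) implies \( A\leq_\F B \). Then the \( \F \)-hierarchy on the Borel subsets of \( X \) is very good.
\end{proposition}

\begin{proof}
Fix a dense sequence \( (q_i) \) in \( X \), and define \( e\colon X\to\pre{\omega}{\omega} \) by letting \( e(x)(n) \) be the least \( i \) with \( q_i\in B(x,\rho_n) \). Then
\[
d(x,y)<\rho_n\iff\bar d(e(x),e(y))<2^{-n}.
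\]
So \( e \) is injective and uniformly continuous in both directions, and \( e(X) \) is closed since \( X \) is complete. There is a nonexpansive retraction \( r\colon\pre{\omega}{\omega}\to e(X) \): follow the given sequence while it stays in the tree of \( e(X) \), and then take the leftmost branch. Put \( \pi=e^{-1}\circ r \) and \( A^*=\pi^{-1}(A) \).

If \( g\in\L(\bar d) \) reduces \( A^* \) to \( B^* \), then \( \pi\circ g\circ e \) belongs to \( \F_\rho \) and reduces \( A \) to \( B \). Thus \( A^*\leq_{\L(\bar d)}B^* \) implies \( A\leq_\F B \). The map \( A\mapsto A^* \) preserves Borel sets and complements, so \( A\leq_\F B \) or \( \neg B\leq_\F A \) for all Borel \( A,B \). Likewise every sequence \( (A_i) \) of Borel sets has \( A_i\leq_\F A_j \) for some \( i<j \), so it is not strictly descending.
\end{proof}

\section{The uniformly continuous and Lipschitz hierarchies}

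\begin{proof}[Proof of Theorem~\ref{th:main}(A)]
For any scale \( \rho \) we have \( \F_\rho\subseteq\UCont(d) \). Apply Proposition~\ref{prop:scale}.
\end{proof}

\begin{remark}
As noted in~\cite{MS}, it follows that a reducibility on \( \pre{\omega}{\omega} \) with a very good Borel hierarchy need not contain \( \L(\bar d) \). For an example, let \( d'(u,v)=1 \) if \( u(0)\neq v(0) \), and \( d'(u,v)=2^{-u(0)}\bar d(u,v) \) otherwise. This is a compatible complete ultrametric. The map which resets the first coordinate to \( 0 \) is in \( \L(\bar d) \). It is not in \( \UCont(d') \), as it sends pairs at \( d' \)-distance \( 2^{-n-1} \) to pairs at distance \( 1/2 \) for every \( n \).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}(B), second half]
Suppose that \( N_\varepsilon \) is bounded, and put \( \rho_n=2^{-n}\varepsilon \). Every \( g\in\F_\rho \) with bounded range is Lipschitz: it at most doubles distances below \( \varepsilon \), and it multiplies the others by at most \( \operatorname{diam}g(X)/\varepsilon \).

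Let \( f\in\F_\rho \) reduce \( A \) to \( B \). Let \( h \) be the identity on \( N_\varepsilon \), and let it send \( B\setminus N_\varepsilon \) to one point of \( B \) and \( \neg B\setminus N_\varepsilon \) to one point of \( \neg B \) (when these sets are nonempty). Distinct points at distance less than \( \varepsilon \) both lie in \( N_\varepsilon \), so \( h\in\F_\rho \). Now \( h\circ f\in\F_\rho \) has bounded range and reduces \( A \) to \( B \). Hence \( A\leq_{\Lip(d)}B \), and Proposition~\ref{prop:scale} applies.
\end{proof}

We turn to the negative results.

\begin{definition}
A \emph{ladder} in \( X \) consists of a point \( o \) and points \( x_n,y_n \) \( (n\in\omega) \) such that the numbers \( r_n=d(o,x_n) \) and \( s_n=d(x_n,y_n) \) satisfy
\[
\dotsb<s_2<s_1<s_0<r_0<r_1<r_2<\dotsb.
\]
\end{definition}

Given a ladder, put \( U_n=B(x_n,s_n) \) and \( S_n=\{x\mid d(o,x)=r_n\} \). The isosceles rule gives \( U_n\cup\{y_n\}\subseteq S_n \), and shows that points of \( S_m \) and \( S_n \) are at distance \( r_n \) when \( m<n \). In particular, no \( y_n \) belongs to any \( U_m \). Note also that a point in \( U_n \) and a point outside \( U_n \) are at distance at least \( s_n \). For \( a\subseteq\omega \) let
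\[
\hat a=\{2i\mid i\in\omega\}\cup\{2i+1\mid i\in a\},\qquad \psi(a)=\bigcup\nolimits_{n\in\hat a}U_n.
\]
This set is clopen, because a ball of radius \( r_0 \) meets at most one \( U_n \).

\begin{proposition}\label{prop:ladder}
Fix a ladder in \( X \), and let \( a,b\subseteq\omega \).
\begin{enumerate}[\upshape(1)]
\item If \( a\subseteq^*b \), then \( \psi(a)\leq_{\L(d)}\psi(b) \).
\item Let \( K\geq1 \) satisfy \( Kr_n<r_{n+1} \) and \( Ks_n<s_{n-1} \) for all large \( n \). If a Lipschitz map with constant \( K \) reduces \( \psi(a) \) to \( \psi(b) \), then \( a\subseteq^*b \).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose an even \( k \) such that \( \hat b \) contains all elements of \( \hat a \) above \( k \). Let \( m(x)=n \) if \( x\in S_n \) with \( n>k \), and \( m(x)=k \) for all other \( x \). Define
\[
f(x)=\begin{cases}x_{m(x)}&\text{if }x\in\psi(a),\\ y_{m(x)}&\text{otherwise.}\end{cases}
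\]
If \( x\in U_n \) with \( n\in\hat a \), then \( m(x)=\max\{n,k\}\in\hat b \). So \( f \) reduces \( \psi(a) \) to \( \psi(b) \).

To see that \( f \) is nonexpansive, let \( f(x)\neq f(x') \). If \( m(x)<m(x')=n \), then \( x'\in S_n \) and \( x\notin S_n \), so \( d(x,x')\geq r_n=d(f(x),f(x')) \) by the isosceles rule. If \( m(x)=m(x')=n \), then exactly one of the two points is in \( \psi(a) \), and it lies in some \( U_i\subseteq\psi(a) \) with \( i\leq n \). Hence \( d(x,x')\geq s_i\geq s_n=d(f(x),f(x')) \).

(2) Let \( f \) be such a reduction. As \( 0\in\hat a \), we have \( f(x_0)\in U_j \) for some \( j \). Let \( n\in\hat a \) be large, with \( n>j \), and take \( m\in\hat b \) with \( f(x_n)\in U_m \). Since \( y_n\notin\psi(a) \), we have \( f(y_n)\notin U_m \). Therefore
\begin{align*}
r_m&\leq\max\{d(o,f(x_0)),\,d(f(x_0),f(x_n))\}\leq\max\{r_j,Kr_n\}<r_{n+1},\\
s_m&\leq d(f(x_n),f(y_n))\leq Ks_n<s_{n-1}.
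\end{align*}
The first line gives \( m\leq n \) and the second \( m\geq n \). So \( n\in\hat b \), and hence \( a\subseteq^*b \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(B), first half]
Fix any \( o\in X \). Since all the sets \( N_\varepsilon \) are unbounded, we can choose \( x_0,y_0 \) with \( 0<s_0<1<r_0 \), and then, for \( n\geq1 \), points \( x_n,y_n \) with \( r_n>nr_{n-1} \) and \( 0<s_n<s_{n-1}/n \). For this ladder, Proposition~\ref{prop:ladder}(2) applies to every \( K\geq 1 \). Thus
\[
a\subseteq^*b\ \Longrightarrow\ \psi(a)\leq_{\L(d)}\psi(b)\ \Longrightarrow\ \psi(a)\leq_{\Lip(d)}\psi(b)\ \Longrightarrow\ a\subseteq^*b.\qedhere
\]
\end{proof}

\section{The nonexpansive hierarchy}

\begin{proof}[Proof of Theorem~\ref{th:main}(C)]
If the points \( x_n,y_n \) witness an honest increasing sequence, then \( o=x_0 \) and the pairs \( (x_{n+1},y_{n+1}) \) form a ladder. Apply Proposition~\ref{prop:ladder} with \( K=1 \).

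If \( R(d) \) is finite or a decreasing sequence converging to \( 0 \), choose a scale \( \rho \) with \( R(d)\subseteq\{\rho_n\mid n\geq1\} \). A distance is then less than \( \rho_n \) exactly when it is at most \( \rho_{n+1} \). Hence \( \F_\rho\subseteq\L(d) \), and Proposition~\ref{prop:scale} applies.
\end{proof}

\section{Compact spaces}

\begin{proof}[Proof of Theorem~\ref{th:main}(D)]
For each \( \varepsilon>0 \), the space is partitioned into finitely many balls of radius \( \varepsilon \). The distance between points of different balls depends only on the balls, so only finitely many elements of \( R(d) \) are at least \( \varepsilon \). Thus the second halves of (B) and (C) both apply.
\end{proof}

\section{Rigid sets and the Axiom of Choice}\label{sec:choice}

In this section we assume \( \AC \) and write \( \cont=2^{\aleph_0} \). Here \( X \) is any uncountable Polish space, with a compatible metric \( d \).

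\begin{definition}
A set \( P\subseteq X \) of size \( \cont \) is \emph{rigid} if, whenever a Borel map \( f\colon X\to X \) reduces a set \( A\subseteq P \) to a set \( B\subseteq P \), it moves fewer than \( \cont \) points of \( A \).
\end{definition}

\begin{proposition}\label{prop:rigid}
Let \( P\subseteq X \) be rigid. There are open balls \( U_n \) such that the sets \( \psi(a)=P\cap\bigcup_{n\in a}U_n \) have the following properties.
\begin{enumerate}[\upshape(1)]
\item If \( a\subseteq b \), then \( \psi(a) \) is reduced to \( \psi(b) \) by a map under which preimages of \( F_\sigma \) sets are \( F_\sigma \), and which is nonexpansive if \( d \) is an ultrametric.
\item If \( \psi(a)\leq_{\Bor(X)}\psi(b) \), then \( a\subseteq b \).
\end{enumerate}
\end{proposition}

\begin{proof}
Remove from \( X \) all members of a countable basis which meet \( P \) in fewer than \( \cont \) points. Since \( \operatorname{cf}\cont>\omega \), the remainder is uncountable, so it contains points \( z,z_0,z_1,\dotsc \) such that \( t_n=d(z,z_n) \) satisfies \( 0<t_{n+1}<t_n/3 \). The balls \( U_n=B(z_n,t_n/2) \) are pairwise disjoint, and \( |P\cap U_n|=\cont \). No \( U_n \) is contained in \( P \): otherwise the map collapsing \( U_n \) to \( z_n \) and fixing all other points would reduce \( U_n \) to itself, against rigidity.

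(1) Let \( f \) collapse \( U_n \) to a point of \( U_n\setminus P \) for each \( n\in b\setminus a \), and fix all other points. It reduces \( \psi(a) \) to \( \psi(b) \). The preimage of a set \( E \) is the union of an open set and the intersection of \( E \) with a closed set, so it is \( F_\sigma \) if \( E \) is. Suppose that \( d \) is an ultrametric and \( f(x)\neq f(y) \). If \( x \) lies in a collapsed ball, then \( f(x) \) lies in that ball and \( y \) does not; otherwise \( f(x)=x \). In both cases \( d(x,f(x))\leq d(x,y) \). By symmetry \( d(y,f(y))\leq d(x,y) \), and so \( d(f(x),f(y))\leq d(x,y) \).

(2) Let \( n\in a \). By rigidity, a Borel reduction of \( \psi(a) \) to \( \psi(b) \) fixes some point of \( P\cap U_n \). This point is then in \( \psi(b) \), so \( n\in b \).
\end{proof}

\begin{lemma}\label{lem:AC}
There is a rigid \( P\subseteq X \) which meets every uncountable Borel set in \( \cont \) points.
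\end{lemma}

\begin{proof}
Let \( Y\subseteq X \) be a Bernstein set, that is, both \( Y \) and \( \neg Y \) meet every Cantor set (see~\cite[Example 8.24]{Ke95}). An uncountable Borel set contains \( \cont \) disjoint Cantor sets, so it meets \( Y \) in \( \cont \) points and is not contained in \( Y \). List the Borel maps as \( (f_\alpha)_{\alpha<\cont} \), and list the uncountable Borel sets as \( (C_\alpha)_{\alpha<\cont} \), each occurring \( \cont \) times. Recursively choose \( p_\alpha\in Y\cap C_\alpha \) so that, for all \( \beta,\gamma<\alpha \),
\[
p_\alpha\neq p_\beta,\qquad p_\alpha\neq f_\gamma(p_\beta),\qquad p_\alpha\notin f_\gamma^{-1}(\{p_\beta\})\ \text{ if this set is countable}.
\]
Fewer than \( \cont \) points are excluded at each step. Let \( P=\{p_\alpha\mid\alpha<\cont\} \).

Suppose that \( f_\gamma \) reduces \( A\subseteq P \) to \( B\subseteq P \), and let \( p_\alpha\in A \) with \( \alpha>\gamma \). Write \( f_\gamma(p_\alpha)=p_\beta \). The choice of \( p_\beta \) rules out \( \beta>\alpha \). The Borel set \( f_\gamma^{-1}(\{p_\beta\}) \) is contained in \( A\subseteq Y \) and is thus countable, so the choice of \( p_\alpha \) rules out \( \beta<\alpha \). Hence \( f_\gamma \) fixes \( p_\alpha \).
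\end{proof}

For the coanalytic version, let \( T_0 \) be the theory \( \ZF^-+\VL \), where \( \ZF^- \) is \( \ZF \) with Collection and without Power Set. We use two textbook facts.

\begin{enumerate}[(i)]
\item (G\"odel; see~\cite[Chapter II]{De}.) Every transitive set model of \( T_0 \) is some \( L_\alpha \). Every model of \( T_0 \) has Skolem functions definable from \( <_L \), so its elements definable without parameters form an elementary submodel. If \( \VL \), then \( \cont=\aleph_1 \), and \( L_{\omega_1} \) is the set of hereditarily countable sets and is a model of \( T_0 \).
\item (Spector's boundedness theorem; see~\cite[Section 4A]{Mo}.) For every real \( z \) and every \( \Sigma^1_1(z) \) set of well-orders of subsets of \( \omega \), some well-order recursive in \( z \) is longer than all members of the set.
\end{enumerate}

\begin{lemma}\label{lem:L}
If \( \VL \), then \( X \) has a coanalytic rigid subset.
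\end{lemma}

\begin{proof}
Borel isomorphisms preserve both properties, so we may take \( X=\pre{\omega}{2} \), viewed as the space of sets of sentences of set theory. A complete consistent theory \( T\supseteq T_0 \) has a \emph{term model} \( M_T \). Its elements are the formulas \( \varphi(v) \) such that \( \exists!v\,\varphi(v) \) is in \( T \), with equality and membership decided by \( T \). Choosing the least formula in each equality class, we regard \( M_T \) as a structure on a subset of \( \omega \), uniformly recursive in \( T \). It is isomorphic to the submodel of definable elements of any model of \( T \), so \( M_T\models T \) by (i). Let
\[
P=\{T\supseteq T_0\mid T\text{ is complete and consistent, and }M_T\text{ is well-founded}\}.
\]
This is a \( \Pi^1_1 \) set. For \( T\in P \), the transitive collapse of \( M_T \) is \( L_{\alpha(T)} \) for some \( \alpha(T)<\omega_1 \), and \( T \) is the theory of \( L_{\alpha(T)} \). So \( T\mapsto\alpha(T) \) is injective. Moreover, if \( \alpha(S)<\alpha(T) \), then \( S\in L_{\alpha(T)} \), since a transitive model of \( \ZF^- \) contains the theory of each structure that belongs to it.

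\begin{claim}
\( P \) is uncountable, and hence has size \( \cont \).
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise \( \gamma=\sup_{T\in P}\alpha(T) \) is countable. The definitions of \( P \) and \( \alpha(T) \) are absolute for \( L_{\omega_1} \), so \( \gamma \) belongs to the elementary submodel \( H \) of definable elements of \( L_{\omega_1} \). This \( H \) is transitive, because for each nonempty \( u\in H \) it contains a surjection \( \omega\to u \). If \( T \) is the theory of \( L_{\omega_1} \), then \( M_T\cong H \), so \( T\in P \) and \( H=L_{\alpha(T)} \). Thus \( \gamma<\alpha(T) \), a contradiction.
\end{proof}

\begin{claim}\label{cl:bound}
If \( T\in P \) and \( Z\subseteq P \) is \( \Sigma^1_1(z) \) for a real \( z\in L_{\alpha(T)} \), then \( T\notin Z \).
\end{claim}

\begin{proof}[Proof of the Claim]
The ordinals of \( M_S \) form a well-order of type \( \alpha(S) \), and as \( S \) ranges over \( Z \) these well-orders form a \( \Sigma^1_1(z) \) set. By (ii), some well-order recursive in \( z \) is longer than all of them. It belongs to the transitive \( \ZF^- \)-model \( L_{\alpha(T)} \), and hence so does its order type. Thus \( \alpha(S)<\alpha(T) \) for all \( S\in Z \).
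\end{proof}

Now let a Borel map \( f \) reduce \( A\subseteq P \) to \( B\subseteq P \). Its graph is \( \Sigma^1_1(p) \) for some real \( p \), and \( p\in L_{\alpha(T)} \) for all but countably many \( T\in A \). Take such a \( T \), and let \( S=f(T)\in B \).
\begin{itemize}
\item If \( \alpha(S)<\alpha(T) \), then \( p,S\in L_{\alpha(T)} \). The set \( f^{-1}(\{S\})\subseteq P \) is \( \Sigma^1_1(p,S) \) and contains \( T \), contrary to Claim~\ref{cl:bound}.
\item If \( \alpha(T)<\alpha(S) \), then \( p,T\in L_{\alpha(S)} \). The set \( \{f(T)\}\subseteq P \) is \( \Sigma^1_1(p,T) \) and contains \( S \), again contrary to Claim~\ref{cl:bound}.
\end{itemize}
Therefore \( f(T)=T \), and \( P \) is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(E)]
Apply Proposition~\ref{prop:rigid} to the set \( P \) of Lemma~\ref{lem:AC} or, if \( \VL \), to that of Lemma~\ref{lem:L}. In the second case each \( \psi(a) \) is coanalytic, being the intersection of \( P \) with an open set.
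\end{proof}

Since Proposition~\ref{prop:rigid} allows any metric, we have also proved the versions of (E) for \( \boldsymbol{\Delta}^0_2 \)-functions on arbitrary uncountable Polish spaces~\cite[Theorems 6.5 and 6.11]{MS}. Finally, rigidity gives a positive answer to~\cite[Question 6.13(1)]{MS}.

\begin{corollary}[\( \AC \)]\label{cor:fin}
For every uncountable Polish space \( X \), the preorder \( (\pow(\omega),\subseteq^*) \) embeds into the \( \Bor(X) \)-hierarchy.
\end{corollary}

\begin{proof}
Take \( P \) as in Lemma~\ref{lem:AC}; it is not all of \( X \), since \( X \) is not rigid. As \( X \) is Borel isomorphic to \( \pow(\omega)\times\pre{\omega}{2} \), there is a Borel map \( \pi\colon X\to\pow(\omega) \) all of whose fibers are uncountable. Put \( V_a=\{x\mid\pi(x)\subseteq^*a\} \) and \( \psi(a)=P\cap V_a \). If \( a\subseteq^*b \), then the Borel map which fixes the points of \( V_a \) and sends \( \neg V_a \) to one point outside \( P \) reduces \( \psi(a) \) to \( \psi(b) \). Conversely, a Borel reduction of \( \psi(a) \) to \( \psi(b) \) fixes one of the \( \cont \) points \( x\in P \) with \( \pi(x)=a \). Then \( x\in\psi(b) \), so \( a\subseteq^*b \).
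\end{proof}

\end{document}
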